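\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Acylindrically hyperbolic groups of AIETs]{Acylindrically hyperbolic groups of Affine Interval Exchange transformations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the negatively curved subgroups of the group $\A$ of Affine Interval Exchange Transformations (AIET). Let $G$ be an acylindrically hyperbolic subgroup of $\A$ which is finitely presented, or finitely generated and torsion free. We prove that $G$ is virtually free, or virtually a surface group, or, up to a finite kernel, a group of isometric interval exchanges. This reduces the classification of such groups to Katok's question on free groups of interval exchanges. Under the same finiteness assumption, we prove that a group acts by AIETs with a free orbit if and only if it is virtually abelian, virtually free or virtually a surface group.
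\end{abstract}

\maketitle

\section{Introduction.}

Distortion is a basic tool for deciding which groups embed in the group $\A$ of Affine Interval Exchange Transformations. Guelman and Liousse \cite{GL} described the possible distorted elements of $\A$. They deduced that $\A$ contains neither the Heisenberg group nor $BS(m,n)$ for $|m|\neq|n|$. Banecki and Szarek \cite{BS} then showed that irrational rotations are indeed distorted, and Cornulier \cite{Co} proved that $\A$ has no infinite Kazhdan subgroup.

These obstructions say nothing about a closed hyperbolic $3$-manifold group, or about $\Z^2*\Z$. On one hand, some negatively curved groups do embed: Ghys \cite{Gh1} constructed piecewise linear actions of surface groups on the circle. On the other hand, there are non-embedding results for special subgroups of $\A$. Bleak and Salazar-D\'{\i}az \cite{BSD} proved that $\Z^2*\Z$ does not embed in Thompson's group $V$. The closest earlier work is that of Dinamarca, Escayola, Kim and Koberda \cite{DEKK} on piecewise linear homeomorphisms of the circle. They show in particular that a one-ended hyperbolic group of such homeomorphisms is virtually a surface group.

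In this paper we treat the whole group $\A$, with no assumption on the dynamics. We work with acylindrically hyperbolic groups \cite{Os}. They include non-elementary hyperbolic and relatively hyperbolic groups, most mapping class groups, and $\mathrm{Out}(F_n)$ for $n\geq2$. A \emph{surface group} is the fundamental group of a closed hyperbolic surface, and $\E$ is the group of isometric interval exchanges. We use the following finiteness condition, whose only role is to ensure accessibility:

\smallskip
\noindent $(*)$ \emph{$G$ is finitely presented, or $G$ is finitely generated and the orders of its finite subgroups are bounded.}
\smallskip

Our main result is the following.

\begin{theo}\label{MAIN}
Let $G$ be an acylindrically hyperbolic subgroup of $\A$ satisfying $(*)$. Then one of the following holds:
\begin{enumerate}
\item $G$ is virtually free;
\item $G$ is virtually a surface group;
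\item $G$ preserves an atomless probability measure, and the induced morphism $G\to\E$ has finite kernel.
\end{enumerate}
\end{theo}

All finitely generated groups of types (1) and (2) embed in $\A$. Case (3) occurs if and only if $\E$ contains a non-abelian free group. Whether it does is a question of Katok (see \cite{DFG}, \cite{Go}), which we do not address.

The proof of Theorem \ref{MAIN} rests on a second classification. An orbit is \emph{free} if its points have trivial stabilizers. For free actions by isometric exchanges, see \cite{GL2}.

\begin{theo}\label{FREE}
A group satisfying $(*)$ acts by AIETs with a free orbit if and only if it is virtually abelian, virtually free or virtually a surface group.

Every other subgroup of $\A$ satisfying $(*)$ contains finitely many non-trivial elements whose intervals of fixed points cover $[0,1)$.
\end{theo}

Theorem \ref{MAIN} has the following consequences.

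\begin{theo}\label{APPL}
Let $G$ be an acylindrically hyperbolic group satisfying $(*)$.
\begin{enumerate}
\item If $G$ is torsion free, it embeds in $\A$ if and only if it is free, or a surface group, or it embeds in $\E$.
\item If $G$ is finitely presented and embeds in $\A$, its quotient by some finite normal subgroup is residually finite. In particular, for Thompson's groups, $F*\Z$, $T*\Z$ and $V*\Z$ do not embed in $\A$.
\item If $G$ acts faithfully by orientation-preserving piecewise linear homeomorphisms of the circle, it is virtually free or virtually a surface group.
\item If $\E$ has no non-abelian free subgroup, then $G$ embeds in $\A$ if and only if it is virtually free or virtually a surface group.
\end{enumerate}
\end{theo}

Item (3) overlaps with \cite{DEKK}. Item (4) applies to finite volume hyperbolic manifolds of dimension at least $3$, to mapping class groups of genus at least $2$, to $\Z^2*\Z$, and to the free product of a surface group with $\Z$.

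\medskip
\noindent{\bf This paper is organized as follows:}
\begin{itemize}
\item Section 2 contains definitions and the results we quote, notably the contraction theorem of Malicet and Militon \cite{MM}.
\item In Section 3, we show that groups with a free orbit are locally discrete or virtually abelian. The use of commutators of maps close to the identity goes back to Ghys \cite{Gh2}.
\item In Section 4, we show that their one-ended subgroups are expanding. We count break points as in \cite{GL}, in the formalism of \cite{Co}. For related ideas in the analytic setting, see \cite{DKN}.
\item Theorem \ref{FREE} is proved in Section 5. The last step, through a theorem of Wilton, follows \cite{DEKK}.
\item In Section 6, we prove that a non-abelian free normal subgroup acts faithfully on some minimal set. In Section 7, we study its action on this set, in the spirit of the proof of Margulis' alternative in \cite{Gh3}.
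\item Theorems \ref{MAIN} and \ref{APPL} are proved in Sections 8 and 9.
\end{itemize}

\section{Preliminaries.}

\subsection{A Cantor model.}

An AIET is a bijection of $[0,1)$ that is increasing and affine on each piece of a finite partition into intervals $[a,b)$. Its \emph{break points} are the discontinuities of the map and of its derivative. It is \emph{affine on} an open interval, or \emph{affine near} a compact interval, if it has no break point there. We write $|J|$ for the Lebesgue measure of $J$.

Let $G$ be a finitely generated subgroup of $\A$ and $S$ a finite symmetric generating set. Choose a countable dense set $\Delta\subset[0,1]$ which contains $0$, $1$ and all break points of elements of $G$, and is stable under their one-sided limits. Replace each $d\in\Delta$ by two points $d^-<d^+$, keeping only $0^+$ and $1^-$ at the ends. This gives an ordered Cantor set $X$ and a projection $\pi:X\to[0,1]$. An increasing embedding of $X$ in $\R$ provides a distance $\dist$.

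The group $G$ acts on $X$ by homeomorphisms. For each $g$, the set $X$ splits into finitely many clopen intervals, the \emph{pieces} of $g$, on which $g$ lifts an affine map. The slope $Dg(x)$ is locally constant on $X$.

An element $g$ is the identity near $x$ if and only if $gx=x$ and $Dg(x)=1$. Hence a commutator of two elements fixing $x$ is the identity near $x$. A fixed point with $Dg(x)\neq1$ is called \emph{hyperbolic}. Each element has finitely many hyperbolic fixed points.

\begin{defi}
A point $x\in X$ is {\bf regular} if no non-trivial element of $G$ is the identity near $x$.
\end{defi}

The regular points form a closed invariant set, which is non-empty if $G$ has a free orbit.

\subsection{Minimal sets.}

Minimal sets are taken in $X$, and invariant measures are probability measures. An infinite minimal set has no isolated point.

Suppose that an infinite minimal set $M$ carries an invariant measure $\mu$. Then $\mu$ is atomless, with support $M$. The function $\Phi(x)=\mu\{y\leq x\}$ is at most two-to-one on $M$, and injective on $M$ outside a countable set. For $g\in G$, the function $\Phi\circ g-\Phi$ is locally constant. Thus $\Phi$ induces a morphism $G\to\E$, whose kernel is the kernel of the action on $M$.

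\begin{lemm}\label{measured}
If a minimal set $M$ of regular points carries an invariant measure, then $G$ is virtually abelian.
\end{lemm}

\begin{proof}
The stabilizer of a regular point embeds in $\R^*_+$, which settles the case where $M$ is finite. Otherwise $M$ is uncountable, so some $x\in M$ has trivial stabilizer. If $g$ has length at most $n$, then $\Phi(gx)-\Phi(x)$ is a sum of at most $n$ terms from a fixed finite set. So $G$ has polynomial growth and is virtually nilpotent \cite{Gr}. Finitely generated nilpotent subgroups of $\A$ are virtually abelian \cite[Theorem 3]{GL}.
\end{proof}

Let $w_n=s_n\cdots s_1$, where the $s_i$ are independent and uniform in $S$. Malicet and Militon \cite[Sections 1 and 3]{MM} proved the following for a finitely generated group of locally monotonic homeomorphisms of a compact set $M\subset\R$ with no invariant measure.
\begin{itemize}
\item[(MM1)] There is an integer $p$ such that, for every $\varepsilon>0$, some element maps the complement of the $\varepsilon$-neighborhood of a set of $p$ points into the $\varepsilon$-neighborhood of a set of $p$ points.
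\item[(MM2)] For each $x\in M$, almost surely $x$ has a neighborhood $B$ in $M$ with $\diam w_n(B)\to0$.
\end{itemize}

\begin{lemm}\label{contract}
Let $M$ be a minimal set with no invariant measure. Every open interval $J$ meeting $\pi(M)$ contains an open interval $I$ meeting $\pi(M)$ such that:
\begin{enumerate}
\item there are $f_n\in G$, affine on $I$, with $\diam f_n(\pi^{-1}I)\to0$;
\item some $t\in G$ is an affine contraction of $I$ into itself, with fixed point in $I\cap\pi(M)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $x\in M$ over $J\setminus\Delta$, accumulated by $M$ from both sides. Let $f_n=w_n$ and $B$ be given by (MM2). Let $\eta>0$ be smaller than $\dist(b^-,b^+)$ for all break points $b\in(0,1)$ of generators, and suppose $\diam f_nB<\eta$ for $n\geq n_0$.

Choose $y<x<z$ in $B$, not over $\Delta$, so close to $x$ that $I=(\pi y,\pi z)\subset J$ and $f_1,\dots,f_{n_0}$ are affine on $I$. If $n\geq n_0$ and $f_n$ is affine on $I$, then $\dist(f_ny,f_nz)<\eta$, so $f_n(I)$ contains no break point of a generator. Item (1) follows by induction.

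Along a subsequence, $f_n(\pi^{-1}I)$ converges to a point $u\in M$. Choose $g$ with $gu\in\pi^{-1}I$. For large $n$, the element $t=gf_n$ is an affine contraction mapping $I$ into a compact subset of $I$. Its fixed point is $\lim t^k(\pi x)\in\pi(M)$.
\end{proof}

\subsection{Results from group theory.}

A subgroup of a finitely generated group has \emph{codimension one} if its Schreier graph has at least two ends. We shall use the following results.
\begin{itemize}
\item[(G1)] A group satisfying $(*)$ is the fundamental group of a finite graph of groups with finite edge groups and finitely generated vertex groups that are finite or one-ended \cite{Du}, \cite{Li}. So it is virtually free if it has no one-ended finitely generated subgroup.
\item[(G2)] A one-ended finitely generated group with an infinite cyclic subgroup of codimension one is virtually $\Z^2$, is virtually a surface group, or splits over a two-ended subgroup \cite{DS}.
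\item[(G3)] An amalgam or HNN extension of hyperbolic groups over a two-ended subgroup is hyperbolic if it contains no Baumslag-Solitar group \cite{BF}.
\item[(G4)] A one-ended hyperbolic group which is a finite graph of virtually free groups with virtually cyclic edge groups contains a quasiconvex surface subgroup \cite[Theorem 6.1]{Wi}.
\item[(G5)] An acylindrically hyperbolic group has a non-abelian free normal subgroup with finite centralizer. Indeed, the normal closure of a suitable power of a loxodromic element is free \cite[Sections 5 and 8]{DGO}. It contains two independent loxodromic elements, whose centralizers have finite intersection.
\item[(G6)] For any group action, a finite set of points with infinite orbits can be moved off any given finite set \cite{Ne}.
\end{itemize}

In a non-abelian free group, a finite intersection of non-trivial normal subgroups is non-abelian. Also, in a faithful action of a free group, two non-trivial elements never have disjoint supports, since they would generate $\Z^2$.

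\section{Free orbits force discreteness.}

In Sections 3 and 4, $G$ is finitely generated, and \emph{$\Lambda$ is a minimal set of regular points with no invariant measure.}

\begin{prop}\label{discrete}
Let $J$ be an open interval meeting $\pi(\Lambda)$ and let $\delta>0$. Only finitely many elements of $G$ are affine on $J$ with slope at least $\delta$.
\end{prop}

\begin{proof}
Otherwise, distinct elements $g_n$ converge on $J$ to an affine map of positive slope. On a smaller interval $J'$ meeting $\pi(\Lambda)$, the elements $f_n=g_{n+1}^{-1}g_n$ are eventually affine and converge to the identity. By regularity, each has at most one fixed point in $J'$.

Lemma \ref{contract} gives two local contractions with distinct fixed points in $J'\cap\pi(\Lambda)$. Infinitely many $f_n$ move one of these points. Take that point as origin, and let $t(z)=\lambda z$ be the corresponding contraction near $0$. For these $n$, the commutator $\tau=tf_nt^{-1}f_n^{-1}$ is a translation by some $\varepsilon\neq0$ on an interval $(-\rho,\rho)$. Here $\rho$ is independent of $n$, $t$ is linear on $(-2\rho,2\rho)$, and $\varepsilon\to0$. Fix $n$ with $|\varepsilon|<\lambda(1-\lambda)\rho/100$.

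Put $\tau_k=t^k\tau t^{-k}$, $\varepsilon_k=\lambda^k\varepsilon$ and $\rho_k=\rho-3\sum_{i<k}|\varepsilon_i|>\rho/2$. We claim that $\tau_k$ is the translation by $\varepsilon_k$ on $(-\rho_k,\rho_k)$ for all $k\geq0$.

Assume this for $k$. Then $\tau_{k+1}$ is the translation by $\varepsilon_{k+1}$ on $(-\lambda\rho/4,\lambda\rho/4)$. So $[\tau_k,\tau_{k+1}]$ is the identity near $0$, and is trivial by regularity. If $|z|<\rho_{k+1}$ and $\tau_{k+1}(z)=z+\varepsilon_{k+1}$, then
$$\tau_{k+1}(z\pm\varepsilon_k)=\tau_{k+1}\tau_k^{\pm1}(z)=\tau_k^{\pm1}(z+\varepsilon_{k+1})=z\pm\varepsilon_k+\varepsilon_{k+1}.$$
The formula for $\tau_{k+1}$ therefore propagates to $(-\rho_{k+1},\rho_{k+1})$, which proves the claim.

By regularity again, all the $\tau_k$ commute, so $\langle t,\tau\rangle$ is metabelian. It preserves a measure on each of its minimal sets in $\Lambda$, and is virtually abelian by Lemma \ref{measured}. Choose $m\geq1$ such that $t^m$ lies in an abelian normal subgroup. Then $\tau_m\tau^{-1}=t^m\cdot\tau t^{-m}\tau^{-1}$ commutes with $t^m$. But it sends $0$ to $\varepsilon_m-\varepsilon$, which $t^m$ does not fix. This is a contradiction.
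\end{proof}

\begin{coro}\label{cyclic}
The stabilizer $G_x$ of any $x\in\Lambda$ is trivial or infinite cyclic.
\end{coro}

\begin{proof}
The slope embeds $G_x$ in $\R_+^*$. Suppose that $e\in G_x$ has slope $\lambda<1$. Let $U$ be an open interval with endpoint $\pi x$, on a side where $\Lambda$ accumulates on $x$, and on which $e$ is affine. If $f\in G_x$ has slope in $[\lambda,1]$, the equality $f=e^{-n}fe^n$ for large $n$ shows that $f$ is affine on $U$. There are finitely many such $f$ by Proposition \ref{discrete}, so the group of slopes is discrete.
\end{proof}

\section{One-ended subgroups are expanding.}

\begin{prop}\label{oneend}
Let $H$ be a one-ended finitely generated subgroup of $G$.
\begin{enumerate}
\item $H$ is not abelian, and it has an infinite cyclic subgroup of codimension one.
\item Every element of $G$ with a hyperbolic fixed point in $\Lambda$ has a non-trivial power in $H$.
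\end{enumerate}
\end{prop}

\begin{proof}
Fix a finite symmetric generating set of $H$, and an $H$-minimal set $C\subset\Lambda$. It is infinite by Corollary \ref{cyclic}. Let $I_C=(\pi\min C,\pi\max C)$.

\medskip
\noindent{\bf Step 1: Junctions.}
A \emph{junction} is an interval $j=[\pi a,\pi b]$, possibly reduced to a point, where $a<b$ are consecutive points of $C$. Let $\J$ be the set of junctions. They are pairwise disjoint and they cover $\Delta\cap I_C$. If $h\in H$ is affine near $j$, then $h(j)$ is a junction. Otherwise we say that $j$ is \emph{singular} for $h$. Each $h$ has finitely many singular junctions.

Let $Y$ be the quotient of $H\times\J$ in which $(h,j)\sim(k,i)$ when $k^{-1}h$ is affine near $j$ and maps $j$ onto $i$. The group $H$ acts on $Y$ by left multiplication. We identify $j$ with the class of $(1,j)$, so that $h\cdot j\in\J$ exactly when $j$ is not singular for $h$. Only finitely many edges of the Schreier graph of $Y$ join $\J$ to its complement. The stabilizer of $j=[\pi a,\pi b]$ fixes $a$, so it is cyclic. It is trivial if $j$ is not a point, because its elements then have slope $1$.

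Call an orbit $O\subset Y$, and the junctions in it, \emph{essential} if $O\cap\J$ and $O\setminus\J$ are both infinite. Such an orbit has at least two ends. Since $H$ is one-ended, its stabilizers are non-trivial. Hence \emph{an essential junction is a point $b$, fixed by some $\gamma_b\in H$ which is affine near $b$ with slope greater than $1$. Its stabilizer is infinite cyclic of codimension one.}

Finitely many orbits meet both $\J$ and its complement. For each inessential one, one of the sets $O\cap\J$ and $O\setminus\J$ is finite. Let $\mathcal F$ be the union of these finite sets, and fix a representative $(f,i)$ of each of its elements. If $j\notin\mathcal F$ is inessential and singular for $h$, then $h\cdot j\in\mathcal F$. This means that
\begin{equation}\label{model}
h=f\circ\alpha\ \text{ near } j,\quad\text{with $\alpha$ affine and }\alpha(j)=i,
\end{equation}
for one of the finitely many representatives $(f,i)$.

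An open interval $J\subset I_C$ is \emph{admissible} if it meets $\pi(C)$ and meets no junction belonging to $\mathcal F$. For a given $h$, at most $\#\mathcal F$ junctions satisfy $h\cdot j\in\mathcal F$. So (\ref{model}) provides a constant $L$ and a finite set $Q\subset[0,1]$ with the following property.

\smallskip
\noindent(D) \emph{Suppose that $J$ is admissible and contains no essential junction singular for $h$. Then $h$ has at most $L$ break points in $J$, its one-sided values at these points lie in $Q$, and the ratio of any two of its slopes on $J$ is at most $L$.}

\medskip
\noindent{\bf Step 2: Essential junctions exist.}
Suppose not, and fix an admissible $J$. By (D), we have $Dh\leq L/|J|$ on $J$ for all $h\in H$. Finitely many $H$-translates of $\pi^{-1}J$ cover $C$. So the slopes of elements of $H$ on $C$ are uniformly bounded above and, taking inverses, below.

Take a sequence of distinct elements of $H$ whose break points in $J$ converge. They are eventually affine on a common subinterval meeting $\pi(C)$. This contradicts Proposition \ref{discrete}.

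So there is an essential junction $b$. If $H$ were abelian, it would preserve the finite set of hyperbolic fixed points of $\gamma_b$, which meets $C$. This proves (1).

\medskip
\noindent{\bf Step 3: Expansion.}
We claim that there is $\delta>0$ with the following property.

\smallskip
\noindent(X) \emph{Every admissible $J$ can be cut into two intervals $J_1,J_2$ for which there exist $h_1,h_2\in H$ such that $h_i$ has at most $L$ break points in $J_i$, and $Dh_i\geq\delta/(L|J|)$ on $J_i$.}
\smallskip

Only finitely many essential junctions $b$ are singular for a generator. Choose $\delta$ so that, for each of them, $\gamma_b$ is affine on $(b-\delta,b+\delta)$ and this interval contains no point of $Q\setminus\{b\}$.

The junctions of an essential orbit accumulate on some point of $C$. Moving this point into $\pi^{-1}J$ shows that $J$ contains an essential junction, which is singular for some element of $H$. Take a shortest element having an essential singular junction $c$ in $J$, and write it as $sh$ with $s$ a generator and $h$ shorter. Then (D) applies to $h$, and $b=h(c)$ is an essential junction singular for $s$. Cut $J$ at $c$.

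If $|h(J_i)|\geq\delta$, take $h_i=h$. Otherwise $h$ is affine on $J_i$, for if not, its affine piece starting at $c$ would be mapped onto an interval joining $b$ to another point of $Q$. In this case take $h_i=\gamma_b^kh$, where $k$ is the first integer for which the image of $J_i$ has length at least $\delta$. This element is affine on $J_i$. The claim follows.

\medskip
\noindent{\bf Step 4: $C$ is open in $X$.}
Applying (X) to short intervals and using minimality, we get $\sup_{h\in H}Dh(x)=\infty$ for every $x\in C$.

Let $j=[\pi a,\pi b]$ be a junction of positive length. It is inessential. If $j\notin\mathcal F$, then near $j$ each $h\in H$ is affine or of the form (\ref{model}). So $Dh(a)$ is bounded by a constant times $1/|j|$, which is impossible. Therefore only finitely many junctions have positive length, and $\pi(C)$ is a finite union of intervals. Thus $C$ has non-empty interior, and it is open by minimality.

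\medskip
\noindent{\bf Step 5: Conclusion.}
Let $t\in G$ fix $x\in\Lambda$, with $Dt(x)<1$. The closure of $Hx$ contains an $H$-minimal set $C$. Since $C$ is open, $x\in C$. So there is an admissible interval $U\subset\pi(C)$, with endpoint $\pi x$, which $t$ maps affinely into itself.

Apply (X) to $t^nU$. We get $h_n\in H$ such that $h_nt^n$ is affine on a subinterval of $U$ of length at least $|U|/(2L+2)$, with slope at least $\delta/(L|U|)$. Infinitely many of these subintervals contain a common open interval. By Proposition \ref{discrete}, $h_nt^n=h_mt^m$ for some $n\neq m$. Hence $t^{n-m}\in H$.
\end{proof}

\begin{coro}\label{tree}
Let $G$ act on a tree, with no global fixed point and with virtually cyclic edge stabilizers. Then no vertex stabilizer contains a one-ended finitely generated subgroup.
\end{coro}

\begin{proof}
Suppose that such a subgroup $H$ fixes $v$, and choose $g$ with $gv\neq v$. By Lemma \ref{contract}, there are a contraction $t$ of an interval $I$ with fixed point $p\in\pi(\Lambda)$, and a local contraction $t'$ with fixed point $p'\in I\cap\pi(\Lambda)$, where $p'\neq p$. By Proposition \ref{oneend}, both have powers in $H\cap gHg^{-1}$, which fixes an edge. So they have a common non-trivial power. But no non-trivial power of $t$ fixes $p'$.
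\end{proof}

\section{Proof of Theorem \ref{FREE}.}

Let $G\subset\A$ satisfy $(*)$ and have a regular point. We show that $G$ is of one of the three types. Choose a minimal set $\Lambda$ of regular points. If it carries an invariant measure, Lemma \ref{measured} applies. So assume that it does not.

If $G$ has more than one end, the vertex groups in (G1) are finite by Corollary \ref{tree}, and $G$ is virtually free.

Suppose that $G$ is one-ended. By Proposition \ref{oneend}(1), it contains no $\Z^2$ and it has an infinite cyclic subgroup of codimension one. By (G2), either $G$ is virtually a surface group, or it splits over a two-ended subgroup.

In the second case, the vertex groups satisfy $(*)$, because the edge group is finitely presented. They are virtually free by Corollary \ref{tree} and (G1). The group $G$ contains no $BS(m,n)$: for $|m|\neq|n|$ this is \cite[Theorem 2]{GL}, and $BS(m,\pm m)$ contains $\Z^2$. By (G3) and (G4), $G$ is hyperbolic and contains a quasiconvex surface subgroup $\Sigma$.

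Let $t$ have a hyperbolic fixed point in $\Lambda$. By Proposition \ref{oneend}(2), every conjugate of $t$ has a non-trivial power in $\Sigma$. So the limit set of $\Sigma$ contains a $G$-orbit in $\partial G$, and equals $\partial G$. A quasiconvex subgroup with full limit set has finite index. Thus $G$ is virtually a surface group.

This proves the ``only if'' part. It also shows that any other subgroup of $\A$ satisfying $(*)$ has no regular point. The last assertion of the theorem follows by compactness of $X$.

Conversely, $\Z^n$ acts freely by rotations. Ghys \cite{Gh1} gives a piecewise linear action of a surface group that is topologically conjugate to a Fuchsian action, so has a free orbit. This group contains every finitely generated free group, and a finite index subgroup of every surface group. Finally, if a subgroup of index $n$ acts by AIETs with a free orbit, so does the whole group, by the induced action on $n$ copies of the interval. \hfill$\square$

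\section{Free normal subgroups are faithful on a minimal set.}

\begin{prop}\label{faithful}
Let $G\subset\A$ be finitely generated and let $N$ be a non-abelian free normal subgroup. Then $N$ acts faithfully on some minimal set of $G$.
\end{prop}

Call a closed $G$-invariant subset of $X$ \emph{faithful} if $N$ acts faithfully on it. A union of two non-faithful sets is not faithful. If $Z$ is not faithful, the derived subgroup of the kernel of $N$ on $Z$ is non-abelian, and its elements are the identity near $Z$. By compactness, the intersection of a chain of faithful sets is therefore faithful. So there is a faithful set $X'$ that is minimal for inclusion. \emph{We suppose that $X'$ contains a minimal set $M\neq X'$,} and we seek a contradiction.

If $M$ is finite, we may assume that it is a single point. Indeed, let $G_1$ be the kernel of the action on $M$. Let $X''\subset X'$ be a minimal faithful set for $G_1$ and $N\cap G_1$. The finitely many $G$-translates of $X''$ form a faithful set for $G$ and $N$, so they cover $X'$. Hence $X''$ contains a point $p$ of $M$. We replace $G,N,X',M$ by $G_1,N\cap G_1,X'',\{p\}$.

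\begin{lemm}\label{green}
There is an invariant open set $W\subset X$ meeting $X'$ such that, for every clopen set $K\subset W\setminus M$, there is a constant $c_K$ with
\begin{equation}\label{sqrt}
\sum_{n=0}^m\Prob(w_nx\in K)\leq c_K\sqrt m\qquad\text{for all }x\in X,\ m\geq2.
\end{equation}
\end{lemm}

\begin{proof}
Kill the walk before each step with probability $1/m$. We shall find an open set $T$ meeting $X'$ with the following property.

\smallskip
\noindent(E) \emph{For every clopen $K$ disjoint from $M$, there are $g\in G$ and $c>0$ such that, for all $y\in T$ and $m\geq 2$, the walk started at $gy$ is killed before visiting $K$ with probability at least $c/\sqrt m$.}
\smallskip

This is enough. Put $W=GT$ and let $K\subset W\setminus M$ be clopen. By compactness there is $\ell$ such that each $x\in K$ is sent into $gT$ by a word of length at most $\ell$. So, with probability at least $c'/\sqrt m$, the walk from $x$ makes at most $\ell$ further visits to $K$. By the Markov property, the expected number of visits before killing is $O(\sqrt m)$, uniformly in the starting point. The walk survives $m$ steps with probability at least $1/4$, which gives (\ref{sqrt}).

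\medskip
\noindent{\bf Case 1: $M=\{p\}$.}
Consider the morphism $\varphi(g)=\log Dg(p)$. If $\varphi=0$, then $G$ is the identity on an open neighborhood $U$ of $p$. Then $X'\setminus U$ is faithful, which is impossible. So some $t$ contracts a neighborhood $T$ of $p$ to $p$.

Given $K$, choose an interval neighborhood $T_0$ of $p$, disjoint from $K$ and contained in one piece of each generator. Let $g$ be a power of $t$ with $gT\subset T_0$. As long as $\varphi(w_n)\leq0$, the walk maps $T_0$ into itself. A symmetric random walk on $\R$ stays non-positive for $m$ steps with probability at least $c/\sqrt m$, by Sparre Andersen's theorem \cite[XII.7]{Fe}. This gives (E).

\medskip
\noindent{\bf Case 2: $M$ is infinite.}
A \emph{gap} is a maximal interval of $X\setminus M$. The set $X'\setminus M$ is not closed, since otherwise $X'$ would be a union of two non-faithful sets. So it accumulates on a point of $M$, hence on all of $M$. In particular, $X'$ meets infinitely many gaps.

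Call a gap \emph{good} if it is bounded by two points of $M$ which, for each generator, lie in the same piece. All but finitely many gaps are good, and a generator maps a good gap onto a gap.

Let $\mathcal B$ be a finite set of gaps containing those that are not good. Form the graph whose vertices are the gaps outside $\mathcal B$, with edges from $\gamma$ to $s\gamma$ for $s\in S$. Call $(\gamma,s)$ an \emph{exit} if $s\gamma\in\mathcal B$. There are finitely many exits. Every finite component has an exit, since $M$ has no finite orbit. So all but finitely many gaps lie in infinite components.

First take for $\mathcal B$ the set of gaps that are not good. Let $T$ be a gap meeting $X'$ and lying in an infinite component. Given $K$, add to $\mathcal B$ the finitely many gaps meeting $K$. Some $g$ maps $T$ onto a vertex of an infinite component $\mathcal C$ of the new graph. It remains to show that the walk on $\mathcal C$, started at $gT$, is killed before taking an exit with probability at least $c/\sqrt m$. We may assume that $\mathcal C$ has an exit.

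Give each edge conductance $1$ and let all exits lead to a new vertex $o$. Join each vertex of $\mathcal C$ to a cemetery $\partial$ with conductance $\#S/(m-1)$. Inside $\mathcal C$, the walk of this network is our killed walk. Send a unit flow from $o$ along a simple path of $r=\lceil\sqrt m\,\rceil$ vertices of $\mathcal C$, letting $1/r$ flow to $\partial$ at each vertex. Its energy is at most $r+m/r=O(\sqrt m)$. By Thomson's principle \cite[Chapter 2]{LP}, the effective conductance between $o$ and $\partial$ is at least $c/\sqrt m$.

This conductance is the sum, over the exits $(\gamma,s)$, of the probability that the walk from $\gamma$ is killed before reaching $o$. Each of these finitely many $\gamma$ can be reached from $gT$ by a fixed path in $\mathcal C$. This gives (E).
\end{proof}

The set $(X'\setminus W)\cup M$ is not faithful. So there are non-commuting $a_1,a_2\in N$ that are the identity near it. Put $H=\langle a_1,a_2\rangle$, and choose a clopen set $K\subset W\setminus M$ such that $H$ is the identity on $X'\setminus K$.

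We say that sets $A_n$ \emph{accumulate on} $F$ if each neighborhood of $F$ contains $A_n$ for all large $n$.

\begin{lemm}\label{overlap}
There is a sequence $g_n\in G$ such that the sets $K\cap g_nK$ accumulate on a finite set and, for each $g\in G$, so do the sets $K\cap g_n^{-1}gK$.
\end{lemm}

\begin{proof}
Let $K'$ be a translate of $K$; it is a union of some number $q$ of clopen intervals. Let $\mathcal P$ be a partition of $K$ into clopen intervals. Denote by $\nu(w,K')$ the number of $P\in\mathcal P$ such that $wP$ meets $K'$. These intervals cover $K\cap w^{-1}K'$.

Let $B$ be the finite set of least points of the images of the pieces of the generators. By induction on $n$, the set $w_nP$ is a union of clopen intervals, each of whose least points is either $w_n(\min P)$, or $s_n\cdots s_{k+1}b$ with $1\leq k\leq n$ and $b\in B\cap w_kP$. If $w_nP$ meets $K'$, the least point of the intersection is one of these points, or the least point of one of the $q$ intervals of $K'$. Distinct $P$ give distinct points. By independence, and since $w_k^{-1}$ has the same law as $w_k$, we get
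\begin{align*}
\mathbb E\,\nu(w_n,K')\leq q&+\sum_{P\in\mathcal P}\Prob\big(w_n(\min P)\in K'\big)\\
&+\sum_{b\in B}\sum_{k=1}^n\Prob(w_kb\in K)\,\Prob(w_{n-k}b\in K').
\end{align*}
Now choose $n$ uniformly in $\{1,\dots,m\}$. By (\ref{sqrt}), the mean of $\nu(w_n,K')$ is at most
$$q+\#\mathcal P\,\frac{c_{K'}}{\sqrt m}+\#B\;c_Kc_{K'}.$$
For large $m$, this is less than a constant \emph{independent of $\mathcal P$}. The same bound holds for $w_n^{-1}$.

Enumerate the quantities $\nu(w^{-1},K)$ and $\nu(w,gK)$, $g\in G$, as $\nu_1(w),\nu_2(w),\dots$, and let $C_1,C_2,\dots$ be the corresponding constants. Given $j$, take $\mathcal P$ of mesh less than $1/j$, and then $m$ large. By Markov's inequality, some $g_j\in G$ satisfies $\nu_i(g_j)\leq2^{i+1}C_i$ for all $i\leq j$. So each of the sets in the statement is covered by a bounded number of intervals whose diameters tend to $0$. A diagonal extraction completes the proof.
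\end{proof}

\begin{proof}[Proof of Proposition \ref{faithful}]
Let $F$ be a finite set on which $K\cap g_nK$ accumulates. By (\ref{sqrt}), any finite set can be moved off $K$. So there is $g\in G$ such that
$$gK\cap(F\cup a_1F\cup a_2F)=\emptyset.$$
Let $F'$ be a finite set on which $K\cap g_n^{-1}(K\cup gK)$ accumulates.

Choose a non-abelian subgroup $H'\subset H$ that maximizes the number of points of $F'$ near which each element of $H'$ is the identity. Any other point of $F'$ has an infinite $H'$-orbit. Otherwise, the derived subgroup of its stabilizer would contradict maximality. By (G6), there is a non-trivial $h\in H'$ such that, for each $x\in F'$, either $h$ is the identity near $x$ or $hx\notin F'$. So $F'$ has a neighborhood $U$ such that
\begin{equation}\label{leave}
y\in U\ \text{ and }\ hy\neq y\quad\Longrightarrow\quad hy\notin U.
\end{equation}

Take $n$ large and put $h_n=g_nhg_n^{-1}$. From now on, the support of an element is the set of points of $X'$ that it moves. Fix $i\in\{1,2\}$ and let $O$ be the intersection of the supports of $a_i$ and $h_n$. A direct check shows that the support of $a_ih_na_i^{-1}h_n^{-1}$ is contained in $O\cup a_iO\cup h_nO$. We show that this set is disjoint from $gK$.

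Since $O\subset K\cap g_nK$, the sets $O$ and $a_iO$ are close to $F$ and $a_iF$, so they miss $gK$. Next let $x\in O$ and $y=g_n^{-1}x$. Then $y\in K\cap g_n^{-1}K\subset U$ and $hy\neq y$. So $hy\in K\setminus U$ by (\ref{leave}). Since $K\cap g_n^{-1}gK\subset U$, we get $h_nx=g_nhy\notin gK$.

Thus $[a_i,h_n]$ and $ga_1g^{-1}$ have disjoint supports. As $N$ is free and acts faithfully on $X'$, we obtain $[a_i,h_n]=1$. So the non-trivial element $h_n$ commutes with both $a_1$ and $a_2$, which is impossible in a free group. Therefore $X'$ is a minimal set.
\end{proof}

\section{The case of a minimal set without invariant measure.}

Let $G\subset\A$ be finitely generated and let $\Lambda$ be a minimal set with no invariant measure.

\begin{defi}
Two points $x,y\in\Lambda$ are {\bf distal} if $\inf_{g\in G}\dist(gx,gy)>0$. A subset of $\Lambda$ is {\bf distal} if its points are pairwise distal.
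\end{defi}

By Lemma \ref{contract}(1) and minimality, $\Lambda$ is covered by open sets that can be contracted to points. If $\eta$ is a Lebesgue number of this cover, distal points remain at distance at least $\eta$ under $G$. So distality is a closed invariant relation, and distal sets have bounded cardinality. Let $k$ be the largest cardinality. Let $\Y$ be the compact space of distal sets with $k$ points, with the Hausdorff topology.

\begin{prop}\label{topfree}
Suppose that every finite index subgroup of $G$ acts minimally on $\Lambda$. Let $N$ be a free normal subgroup of $G$ acting faithfully on $\Lambda$. Then no non-trivial element of $N$ is the identity near a point of $\Lambda$.
\end{prop}

\begin{proof}
{\bf Step 1: Attractors.}
Passing to the limit in (MM1), we get finite sets $R,A\subset\Lambda$ and a sequence $g_n$ such that, for all neighborhoods $U$ of $R$ and $U'$ of $A$ in $\Lambda$ and all large $n$,
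$$g_n(\Lambda\setminus U)\subset U',\qquad\text{or equivalently}\qquad g_n^{-1}(\Lambda\setminus U')\subset U.$$
Fix $R$, and call $A$ an \emph{attractor} if such a sequence exists. A limit of translates of an attractor is an attractor. So an attractor of least cardinality is distal. It has $k$ points, because an element of $\Y$ can be moved off $R$ by (G6), and its images under $g_n$ remain $\eta$-separated. Hence there is a minimal invariant closed set $\Y_0\subset\Y$ consisting of attractors. If $A\in\Y_0$, and $y\in\Y_0$ is disjoint from $R$, then $g_ny\to A$.

For $x\in\Lambda$, the closed set $\{y\in\Y_0: x\in y\}$ has empty interior. Otherwise finitely many of its translates would cover $\Y_0$, so some finite set would meet every $y\in\Y_0$, contrary to (G6). Thus the $y$ disjoint from $R$ form a dense open subset of $\Y_0$. Also, by Baire's theorem, we may choose $A=\{x_1,\dots,x_k\}\in\Y_0$ containing no hyperbolic fixed point of an element of $G$. An element fixing $x_i$ is then the identity near $x_i$.

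\medskip
Assume that the conclusion fails. By minimality, $x_1$ has a non-trivial stabilizer in $N$. Choose a maximal subset of $A$ whose pointwise stabilizer $H$ in $N$ is non-trivial. After renumbering, it is $\{x_1,\dots,x_j\}$ with $j\geq1$.

Suppose that $j=k$, and let $h\in H$ be non-trivial. For large $n$, the support of $g_n^{-1}hg_n$ in $\Lambda$ lies in a small neighborhood of $R$. By (G6), it is disjoint from one of its translates. This is impossible since $N$ is free. So $1\leq j<k$.

\medskip
\noindent{\bf Step 2: A partial section.}
For a distal set $z$ with $k-j$ points, let $C(z)$ be the closed set of points of $\Lambda$ that are distal from every point of $z$. Put
$$\Y(z)=\{y\in\Y_0:\ \#(y\cap C(z))\geq j\}.$$
This set is closed. We claim that $\Y(z)=\Y_0$ for some $z$.

For $i>j$, the $H$-orbit of $x_i$ is infinite, by maximality and because $H$ is torsion free. By (G6), there is $h\in H$ with $hx_i\notin A$ for all $i>j$. Let $y\in\Y_0$ be disjoint from $R$. For large $n$, the distal set $g_n^{-1}hg_ny$ consists of $j$ points of $y$ and of $k-j$ points close to $R$. In the limit, $y\in\Y(z)$ for some $z\subset R$. As $R$ has finitely many subsets, some $\Y(z)$ has non-empty interior in $\Y_0$.

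Take an attractor $A'$ in this interior, with associated sequence $g_n'$. After extraction, $(g'_n)^{-1}z$ converges to a distal set $z'$. If $y\in\Y_0$ is disjoint from $R$, then $g_n'y\in\Y(z)$ for large $n$, and therefore $y\in\Y(z')$. By density, $\Y(z')=\Y_0$.

\medskip
\noindent{\bf Step 3: Conclusion.}
Put $C=C(z')$. Each $y\in\Y_0$ has exactly $j$ points in $C$, since there is no distal set with $k+1$ points. So $C$ is a non-empty proper closed subset of $\Lambda$.

We claim that $\dist(gC,\Lambda\setminus gC)$ is bounded below, independently of $g$. If not, there are $f_n\in G$ and points $u_n\in f_nC$, $v_n\in\Lambda\setminus f_nC$ converging to the same point $x$. By minimality of $\Lambda$, the point $v_n$ belongs to some $y_n\in\Y_0$. After extraction, $y_n\cap f_nC$ converges to a distal set $y'$ with $j$ points, and $f_nz'$ converges to a distal set $z''$ with $k-j$ points.

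The points of $y'$ are distal from those of $z''$. The point $x=\lim u_n$ is distal from the points of $z''$, and $x=\lim v_n$ is distal from the points of $y'$. So $\{x\}\cup y'\cup z''$ is a distal set with $k+1$ points. This contradiction proves the claim.

By compactness, $C$ has only finitely many translates. So a finite index subgroup of $G$ preserves $C$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{MAIN}.}

By (G5), $G$ has a non-abelian free normal subgroup $N$ with finite centralizer $Z$. Roots are unique in $N$, so $Z$ is also the centralizer of every finite index subgroup of $N$. By Proposition \ref{faithful}, $N$ acts faithfully on a minimal set $\Lambda$, which is therefore infinite.

Suppose that $\Lambda$ carries an invariant measure. The kernel of the induced morphism $G\to\E$ meets $N$ trivially. So it centralizes $N$ and is finite. This is case (3).

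Suppose now that $\Lambda$ carries no invariant measure. If $G_0$ is a normal subgroup of finite index, then $\Lambda$ is a disjoint union of $G_0$-minimal sets, which $G$ permutes. Points in different parts are distal, so the number of parts is bounded. Among the $G_0$ that centralize $Z$, choose one for which this number is largest. Each part is then minimal for every finite index subgroup of $G_0$, and carries no $G_0$-invariant measure.

The group $N_0=N\cap G_0$ acts faithfully on some part $\Lambda_0$. By Proposition \ref{topfree}, no non-trivial element of $N_0$ is the identity near a point of $\Lambda_0$.

Let $g\in G_0$ be the identity on an open set $U\subset X$ meeting $\Lambda_0$. We show that $g\in Z$. Since $N_0$ is normal in $G_0$, some $N_0$-minimal set $C\subset\Lambda_0$ meets $U$. Put $U_0=U\cap C$. If $f\in N_0$ and $x\in U_0\cap f^{-1}U_0$, then $g^{-1}f^{-1}gf\in N_0$ is the identity near $x$, so it is trivial. Hence $g$ centralizes the subgroup $N_1$ generated by these elements $f$. The open subsets $uN_1U_0$ of $C$, for distinct cosets $uN_1$ in $N_0$, are disjoint and cover $C$. So $N_1$ has finite index, and $g\in Z$.

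Thus $g$ is central in $G_0$. The set of points near which it is the identity is clopen and $G_0$-invariant, so it contains $\Lambda_0$. These elements $g$ therefore form a finite central subgroup $E$, which is the identity on a clopen $G_0$-invariant neighborhood of $\Lambda_0$. This neighborhood corresponds to a finite union of intervals. The group $G_0/E$ acts on it by AIETs, and all but countably many points of $\Lambda_0$ have trivial stabilizer.

The group $G_0/E$ satisfies $(*)$ and is not virtually abelian. By Theorem \ref{FREE}, it is virtually free or virtually a surface group. A central extension of a free group splits. A central extension of an orientable surface group by $E$ splits over any subgroup of index $\#E$. So $G$ is virtually free or virtually a surface group. \hfill$\square$

\section{Proof of Theorem \ref{APPL}.}

By Theorem \ref{FREE}, finitely generated virtually free groups and virtually surface groups embed in $\A$.

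\smallskip
(1) A torsion free group of type (1) or (2) in Theorem \ref{MAIN} is free or a surface group. In type (3), the finite kernel is trivial.

\smallskip
(2) Groups of types (1) and (2) are residually finite, and so are finitely presented subgroups of $\E$ \cite{DFG}. The groups $F*\Z$, $T*\Z$ and $V*\Z$ are finitely presented and acylindrically hyperbolic. They are not residually finite, and they have no non-trivial finite normal subgroup.

\smallskip
(3) If orientation-preserving circle homeomorphisms preserve an atomless measure, the induced interval exchanges are rotations. In case (3) of Theorem \ref{MAIN}, $G$ would thus be finite-by-abelian, contrary to (G5).

\smallskip
(4) By (G5), case (3) of Theorem \ref{MAIN} yields a non-abelian free subgroup of $\E$. \hfill$\square$

\end{document}
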